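\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}

\begin{document}
\title[Decay and sheath formation for the Vlasov-Poisson system]{On decay and sheath formation for large solutions of the Vlasov-Poisson system in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multi-species Vlasov-Poisson system in a three-dimensional vessel whose grounded wall absorbs a positive fraction of the incident particles and reflects the rest specularly. In a star-shaped vessel every weak solution decays at the optimal rate, with bounds that depend on the datum only through its maximum. A plasma of electrons and ions is lost on the ion acoustic time scale, uniformly in the Debye length and the electron mass. It develops a Debye sheath unless the electron temperature near the wall blows up. No smallness, symmetry or stability is assumed.
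\end{abstract}

\maketitle

\section{Introduction}

Let a collisionless plasma with species $a=1,\dots,N$ occupy a bounded domain $\Omega\subset\R^3$ with $C^3$ boundary. Its evolution is governed by
\begin{gather}
\delta_a\partial_tf_a+v\cdot\nabla_xf_a+q_aE\cdot\nabla_vf_a=0,\quad (t,x,v)\in(0,\infty)\times\Omega\times\R^3,\label{V}\\
E=-\nabla_x\phi,\qquad-\eps^2\Delta\phi=\sum_aq_a\rho_a,\qquad\rho_a=\int_{\R^3}f_a\,dv,\label{P}\\
f_a(t,x,v)=(1-\alpha)f_a(t,x,v^*),\quad x\in\partial\Omega,\ v\cdot n_x<0,\label{BC}\\
\phi(t,x)=0,\quad x\in\partial\Omega.\label{Dir}
\end{gather}
Here $n_x$ is the outer unit normal and $v^*=v-2(v\cdot n_x)n_x$. The charge of species $a$ is $q_a\in\R$, and $\delta_a^2\in(0,1]$ is its mass divided by the largest mass. The variable $v$ is the velocity multiplied by $\delta_a$, so that $|v|^2/2$ is the kinetic energy of a particle of any species. The parameter $\eps>0$ is the Debye length, and $\alpha$ is the fraction of incident particles that the wall absorbs. For one species and $\alpha=0$, this is the problem whose global classical solvability in convex domains was established by Hwang, Jung and Vel\'azquez \cite{HJV}. In this paper $\alpha\in(0,1]$, and it may be as small as we like.

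Our purpose is to determine what the wall does to an arbitrary solution. The physical theory, which goes back to Langmuir and Bohm (see \cite{Bohm,Rie}), makes three predictions. The plasma cannot confine itself by its own electric field. The electrons, although much faster than the ions, leave together with them, at a rate set by the ion sound speed. The electrons are held back by a sheath, a layer of thickness $\eps$ along the wall in which the field has size $1/\eps$. We prove quantitative forms of these statements for the full kinetic system and for large data.

In the whole space, global existence is due to Pfaffelmoser \cite{Pf} and to Lions and Perthame \cite{LP}. Small solutions decay at the rate of free transport \cite{BD,HRV}. For large solutions with one repulsive species, decay estimates were obtained in \cite{IR,Pe}, and a uniform bound on the velocities has appeared recently in \cite{Wa}.

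With a boundary, weak solutions were constructed in \cite{BA,We}. Classical solutions with specular reflection were obtained in a half-space by Guo \cite{Guo} and in convex domains in \cite{HV,HJV,CI}. These results do not describe the behaviour for large times. Asymptotics in the presence of a conducting wall were found by Huang, Pausader and Suzuki \cite{HPS} for small data in unbounded convex domains.

The rigorous work on sheaths that we know of treats stationary planar solutions \cite{BCD,ST}, or prepared solutions of fluid models with Boltzmann electrons \cite{GHR,JKS}. A time-dependent two-species model in one dimension is shown to be well posed in \cite{BG}. To our knowledge, neither the optimal decay of large solutions in a bounded domain, nor the loss time and the appearance of a sheath for the three-dimensional two-species system, has been proved before.

The obstacle to a perturbative approach is that a plasma with small $\eps$ may be violently unstable, so that there is no approximate solution to follow. We therefore use only the conservation laws and the bound on $f_a$ given by Liouville's theorem. The multipliers have classical origins: the virial identity \cite{GS,IR,Pe}, the Rellich-Pohozaev identity, and the moment lemmas of \cite{LP2}. The passage from an integral inequality to a decay rate is as in \cite{Ko}. Three observations make these tools sufficient here. First, any absorption lets us modify the virial multiplier so that its boundary term has a sign. This produces all velocity moments instantly, and it justifies the energy identity for every weak solution. Second, the virial weights each species by its mass, so that the light electrons do not affect the loss time. Third, multipliers localized at the Debye scale show that under a weak field the layer along the wall contains ions but almost no electrons, which contradicts the Poisson equation.

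The results have limits. They say nothing about the lossless case $\alpha=0$, where nontrivial steady states exist. We obtain the ion sound speed up to constants, not the sharp Bohm criterion. The lower bound $1/\eps$ for the field depends on the electron temperature in the layer. We control this temperature in the radial case, and in general we obtain an unconditional lower bound with a smaller exponent.

The theorems are stated in Section 2. Section 3 contains the gain of moments and a Velocity Lemma adapted to absorbing walls. Section 4 proves the decay estimates and identifies the asymptotic profile. The loss time and the sheath are treated in Section 5.

\section{Main Results}

We write $R=\max_{\overline\Omega}|x|$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\jv=(1+|v|^2)^{1/2}$ and $\psi^*(t,x,v)=\psi(t,x,v^*)$. The outgoing boundary is $\gamma_+=\{(x,v)\in\partial\Omega\times\R^3:v\cdot n_x>0\}$, with the measure $d\gamma=(v\cdot n_x)\,dv\,dS_x$. The transport operator in \eqref{V} is denoted by $\cL_a$. The masses, the kinetic energies and the total energy are
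\[
M_a=\iint f_a\,dx\,dv,\qquad K_a=\frac12\iint|v|^2f_a\,dx\,dv,\qquad\cE=\sum_aK_a+\frac{\eps^2}2\int_\Omega|E|^2dx .
\]
The results rest on the following two assumptions.

\medskip
1. \textbf{Weak solutions.} We assume that $0\le f_a\le F_a$ for some constants $F_a$, and that $M_a+K_a$ is bounded on bounded time intervals. Equations \eqref{V} and \eqref{P} hold in the sense of distributions with $\phi(t)\in H^1_0(\Omega)$, and \eqref{BC} holds for the traces. This is the class of solutions constructed in \cite{BA,We}, and the construction does not depend on the number of species.

The traces are understood as follows. The usual splitting of the velocity integral gives
\begin{equation}\label{interp}
\rho_a\le C_kF_a^{\frac k{k+3}}\Bigl(\int|v|^kf_a\,dv\Bigr)^{\frac3{k+3}} .
\end{equation}
Hence, locally uniformly in time, $\rho_a$ is bounded in $L^{5/3}$, $E$ is bounded in $W^{1,5/3}\subset L^{15/4}$, and $\rho_aE$ is bounded in $L^1$. We use the trace theorem of Mischler \cite{Mi}: if $E\in L^1_{\rm loc}([0,\infty);W^{1,1}(\Omega))$ and $h$ is a bounded solution of $\cL_ah=0$, then $h\in C([0,\infty);L^1_{\rm loc}(\overline\Omega\times\R^3))$, $h$ has a bounded trace, and Green's formula holds for $\beta(h)$ for every $\beta\in C^1(\R)$. Together with \eqref{BC}, this gives for $p\ge1$ and $0\le s<t$
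\begin{equation}\label{Green}
\delta_a\Bigl[\iint\psi f_a^p\Bigr]_s^t=\int_s^t\!\!\iint f_a^p\,\cL_a\psi-\int_s^t\!\!\int_{\gamma_+}\bigl(\psi-(1-\alpha)^p\psi^*\bigr)f_a^p\,d\gamma ,
\end{equation}
for all $\psi\in C^1$ with compact support in $v$.

When the support is not compact, we insert a radial cutoff at $|v|\sim L$ and let $L\to\infty$. The cutoff is invariant under $v\mapsto v^*$. It produces an error of at most $C\int_s^t\iint_{|v|\ge L}|E||\psi|\jv^{-1}f_a^p$, which tends to zero in every application below. For example, $\psi=1$ gives
\begin{equation}\label{mass}
\alpha\int_s^t\!\!\int_{\gamma_+}f_a\,d\gamma=\delta_a\bigl(M_a(s)-M_a(t)\bigr).
\end{equation}
We shall see that $\cE$ is nonincreasing for $t>0$, and we set $\cE_0=\lim_{t\downarrow0}\cE(t)$.

\medskip
2. \textbf{Geometry of the wall.} We call $\Omega$ star-shaped if $x\cdot n_x\ge0$ on $\partial\Omega$, and strictly star-shaped if $x\cdot n_x>0$ on $\partial\Omega$. After a translation, every convex domain is strictly star-shaped.

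\medskip
\textbf{The first result: universal decay.}

\begin{thm}\label{decay}
Let $\Omega$ be star-shaped and $F=\sum_aF_a$. There is an absolute constant $C_0$ such that every weak solution satisfies, for all $t>0$,
\begin{equation}\label{univ}
\cE(t)\le C_0F|\Omega|\Bigl(\frac R{\alpha t}\Bigr)^5,\qquad\sum_aM_a(t)\le C_0F|\Omega|\Bigl(\frac R{\alpha t}\Bigr)^3 .
\end{equation}
Moreover, with $w(t)=t^{-1}+t^{-5/2}$,
\begin{equation}\label{point}
f_a\le Ce^{-c|v|/w(t)},\qquad\|\rho_a(t)\|_\infty\le Cw(t)^3,\qquad\|E(t)\|_\infty\le C(t^{-3}+t^{-5}),
\end{equation}
where $c,C>0$ depend only on $\Omega$, $\alpha$, $\eps$, $F$ and the charges.
\end{thm}

\begin{rem}
None of these bounds involves the initial mass or energy, and \eqref{univ} does not involve the charges or the Debye length. The rates for large $t$ are optimal. Two species with opposite charges, equal masses and equal data give a solution with $E\equiv0$. If $\Omega$ is a ball, $\alpha=1$ and the common datum is $\mathbf 1_{|v|\le1}$, then both inequalities in \eqref{univ} can be reversed, up to a constant, for $t\ge2R$.
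\end{rem}

For one species in a convex domain, which is the geometry of \cite{HJV}, we also find the leading term when $\alpha=1$. The density becomes spatially uniform, whatever the datum.

\begin{thm}\label{profile}
Let $\Omega$ be convex, $N=1$, $\delta_1=\alpha=1$ and $f(0)\in C_c(\Omega\times\R^3)$. For every weak solution there is a constant $A\ge0$ such that, as $t\to\infty$,
\[
t^3\rho(t)\to A\quad\text{uniformly in }\Omega,\qquad t^3\phi(t)\to q\eps^{-2}A\,u\quad\text{in }C^1(\overline\Omega),
\]
where $-\Delta u=1$ in $\Omega$ and $u=0$ on $\partial\Omega$.
\end{thm}

\textbf{The second result: loss time and sheath.}

In the next two theorems the species are ions and electrons:
\[
a\in\{i,e\},\qquad q_i=1,\quad q_e=-1,\qquad\delta_i=1,\quad\delta_e=\delta\le1,\qquad\eps\le1 .
\]
Without a field, the electrons would leave in a time of order $\delta$. Unit time is the time needed to cross the vessel at the ion sound speed.

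\begin{thm}\label{bohm}
Let $\Omega$ be strictly star-shaped, let $\Lambda\ge1$, and consider a weak solution with
\[
F_e\le\Lambda,\qquad\cE_0\le\Lambda,\qquad M_i(0)\le\Lambda,\qquad\int_\Omega d(x)\rho_i(0,x)\,dx\ge\Lambda^{-1}.
\]
There are $c,C>0$, depending only on $\Omega$, $\alpha$ and $\Lambda$, with the following properties.
\begin{itemize}
\item[(a)] $\int_0^\infty\int_{\partial\Omega}|E|^2dS\,dt\le C\eps^{-2}$ and $\int_0^\infty(M_i-M_e)^2dt\le C\eps^2$.
\item[(b)] $M_i(t)+M_e(t)\le C(t^{-6/5}+\eps t^{-1/2})$ for all $t>0$.
\item[(c)] If $\eps\le c$, then $M_i(t)\ge c$ and $M_e(t)\ge c$ for $0\le t\le c$.
\item[(d)] If $\eps,\delta,K_i(0)\le c$, then the mean kinetic energy of the ions at the moment of their absorption lies between $c$ and $C$.
\end{itemize}
\end{thm}

Thus both species live for a time of order one, uniformly in $\eps$ and $\delta$. The constants do not depend on $F_i$, so the ions may be arbitrarily cold. By (d), they nevertheless reach the wall at a speed comparable to the sound speed.

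To describe the sheath, let $\Omega_\eps=\{x\in\Omega:d(x)<\eps\}$. In this layer put $n=-\nabla d$ and $v_\parallel=v-(v\cdot n)n$. Given a time interval $J$, define the layer average
\[
[u]=\frac1\eps\int_J\int_\Omega\omega\Bigl(\frac{d(x)}\eps\Bigr)u(t,x)\,dx\,dt,\qquad\omega(s)=2(1-s)_+,
\]
and the two quantities
\[
W=\eps\int_J\int_{\Omega_\eps}|E|^2dx\,dt,\qquad\Theta=\frac{\bigl[\int|v_\parallel|^2f_e\,dv\bigr]}{[\rho_e]},
\]
with $\Theta=0$ if $[\rho_e]=0$. The inequality $W\ge c$ says that the root mean square of the field in the layer is at least of order $1/\eps$. The number $\Theta$ measures the tangential temperature of the electrons there.

\begin{thm}\label{sheath}
Let $\Omega$ be any bounded $C^3$ domain and $\Lambda\ge1$. Consider a weak solution with $F_i,F_e,\cE_0\le\Lambda$, and an interval $J=(t_1,t_2)$ such that
\begin{equation}\label{loss}
t_2-t_1\le\Lambda,\qquad M_i(t_1)-M_i(t_2)\ge\Lambda^{-1}.
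\end{equation}
There is $c>0$, depending only on $\Omega$, $\alpha$ and $\Lambda$, with the following properties.
\begin{itemize}
\item[(a)] $\sqrt W+\eps+\delta\ge c\,(1+\Theta)^{-3}$.
\item[(b)] $1+\sup_{t\in J}\|E(t)\|_\infty\ge c\,(\eps+\delta)^{-1/5}$.
\item[(c)] Suppose that $\Omega$ is a ball centred at the origin, $\phi$ is radial, and $f_e(0)$ is supported in $\{|x\times v|\le\Lambda\}$. Then $W\ge c$ whenever $\eps,\delta\le c$.
\end{itemize}
\end{thm}

\begin{rem}
In a star-shaped domain, \eqref{loss} is automatic. If $M_i(0)$ is bounded below, then \eqref{univ} gives \eqref{loss} with $J=(0,T)$, where $T$ and the enlarged $\Lambda$ do not depend on $\eps$ or $\delta$. The order $1/\eps$ of the field agrees with the upper bound on the wall in Theorem \ref{bohm}(a). The smallness of $\delta$ is necessary, as the solutions with $E\equiv0$ above show.
\end{rem}

\section{Gain of moments and the Velocity Lemma}

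The results of this section hold in any bounded $C^3$ domain. The idea behind them is that a particle of speed $|v|$ meets the wall at a rate proportional to $|v|$, unless a field of size $|v|^2$ turns it around. Absorption should therefore damp the high velocities. The quantity $x\cdot v$, which increases along free flights, expresses this without following the characteristics. This matters because, with charges of both signs, we have no control of the characteristics near the grazing set.

\begin{lem}\label{moments}
For every weak solution, $\|E(t)\|_\infty$ and all the moments $m_k(t)=\sum_a\iint\jv^kf_a$ are locally bounded in $(0,\infty)$. If all the moments are finite at $t=0$, these quantities are locally bounded in $[0,\infty)$.
\end{lem}

\begin{proof}
Fix $k\ge3$. For $L\ge1$ let
\[
\mu(v)=\jv^{k-2}\bigl(1+\jv/L\bigr)^{1-k},\qquad\psi=\Bigl(\frac{2R}\alpha\jv-x\cdot v\Bigr)\mu(v).
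\]
The function $\psi$ is bounded and comparable to $\jv\mu$. Since $2/\alpha-1\ge(1-\alpha)(2/\alpha+1)$, we have $\psi\ge(1-\alpha)\psi^*$ on the boundary. Also $v\cdot\nabla_x\psi=-|v|^2\mu$ and $|\nabla_v\psi|\le C\mu$, with $C$ independent of $L$. By \eqref{Green},
\[
\delta_a\Bigl[\iint\psi f_a\Bigr]_s^t+\int_s^t\!\!\iint|v|^2\mu f_a\le C_1\int_s^t\!\!\iint|E|\mu f_a .
\]
All the terms are finite, because $\mu\le L^{k-1}\jv^{-1}$.

The part of the right side where $|v|^2\ge2C_1|E|$ is absorbed by the left side. On the remaining part we use $f_a\le F_a$ and integrate in $v$, which gives at most $C(1+|E|)^{(k+3)/2}$. Letting $L\to\infty$ and summing over the species, we obtain
\begin{equation}\label{gain}
m_{k-1}(t)+\int_s^tm_k\le Cm_{k-1}(s)+C\int_s^t\!\!\int_\Omega(1+|E|)^{\frac{k+3}2}.
\end{equation}
Suppose that $E$ is locally bounded in time with values in $L^{(k+3)/2}$, and that $m_{k-1}$ is locally integrable in $(0,\infty)$. Choosing $s$ with $m_{k-1}(s)<\infty$, we conclude that $m_{k-1}$ is locally bounded and that $m_k$ is locally integrable.

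We start from $m_2$ and $E\in L^{15/4}$. This allows $k=3$ and $k=4$, so $m_3$ is locally bounded. By \eqref{interp}, $\rho_a\in L^2$, and hence $E\in L^6$. This allows $k=5,\dots,9$, so $m_8$ is locally bounded. Then $\rho_a\in L^{11/3}$ and $E\in W^{1,11/3}\subset L^\infty$, after which every $k$ is allowed. If all the initial moments are finite, we take $s=0$ at each step.
\end{proof}

Once the field is bounded, the same multiplier can be exponentiated.

\begin{lem}[Velocity Lemma]\label{velocity}
Let $w>0$, $\tau=\delta_a/w$ and $t\ge\tau$. Suppose that $|q_aE|\le w^2$ in $(t-\tau,t)\times\Omega$. Then
\[
f_a(t,x,v)\le CF_a\,e^{-\kappa|v|/w},\qquad\kappa=\frac\alpha{2R},
\]
where $C$ depends only on $R$ and $\alpha$.
\end{lem}

\begin{proof}
Let $s\in[0,\tau]$ be the time elapsed since $t-\tau$. Put $\lambda=(w^2+|v|^2)^{1/2}$ and
\[
B(s,x,v)=\kappa\Bigl(\frac{s\lambda}{\delta_a}-\frac{x\cdot v}\lambda-(2+R)\frac{ws}{\delta_a}\Bigr).
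\]
We have $|\nabla_v\lambda|\le1$, $|\nabla_v(x\cdot v/\lambda)|\le R/w$ and $s/\delta_a\le1/w$. Therefore
\[
\kappa^{-1}\cL_aB\le\Bigl(\lambda-\frac{|v|^2}\lambda\Bigr)+w+Rw-(2+R)w\le0,
\]
because $\lambda-|v|^2/\lambda=w^2/\lambda\le w$. On the boundary, $|B^*-B|\le2\kappa R=\alpha$.

Let $B_L=L\tanh(B/L)$ and $\psi=e^{pB_L}$. This function is bounded and satisfies $\cL_a\psi\le0$. Since $|B_L^*-B_L|\le\alpha$ and $(1-\alpha)e^\alpha\le1$, it also satisfies $(1-\alpha)^p\psi^*\le\psi$ on the boundary. By \eqref{Green}, the norm $\|f_ae^{B_L}\|_{L^p}$ does not increase in time. We let $p\to\infty$ and then $L\to\infty$. The claim follows, because $B\le\kappa R$ at $s=0$ and $B\ge\kappa|v|/w-\kappa(2+2R)$ at $s=\tau$.
\end{proof}

\section{Global decay and the asymptotic profile}

\subsection{The energy and virial identities}

The energy that species $a$ deposits on the wall between the times $s$ and $t$ is
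\begin{equation}\label{Ddef}
D_a(s,t)=\frac\alpha{2\delta_a}\int_s^t\!\!\int_{\gamma_+}|v|^2f_a\,d\gamma .
\end{equation}

\begin{lem}\label{energy}
For every weak solution and all $0<s<t$, we have $\cE(s)-\cE(t)=\sum_aD_a(s,t)$.
\end{lem}

\begin{proof}
Let $j_a=\int vf_a\,dv$. Lemma \ref{moments} allows us to take $\psi=|v|^2/2$ in \eqref{Green}, where the boundary term converges monotonically as the cutoff is removed. We get
\[
[K_a]_s^t=\frac{q_a}{\delta_a}\int_s^t\!\!\int_\Omega E\cdot j_a-D_a(s,t).
\]
By the same lemma, $j_a\in L^\infty(s,t;L^2)$. Since $\delta_a\partial_t\rho_a+\nabla\cdot j_a=0$, the potential is Lipschitz in time with values in $H^1_0$. Hence
\[
\frac d{dt}\,\frac{\eps^2}2\int_\Omega|E|^2=\sum_aq_a\langle\partial_t\rho_a,\phi\rangle=-\sum_a\frac{q_a}{\delta_a}\int_\Omega E\cdot j_a .
\]
Adding the identities proves the lemma.
\end{proof}

We now introduce the virial, the inertial mass and the electrostatic stress on the wall:
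\[
I=\sum_a\delta_a\iint x\cdot v\,f_a,\qquad\cM=\sum_a\delta_a^2M_a,\qquad S=\frac{\eps^2}2\int_{\partial\Omega}(x\cdot n_x)|E|^2dS_x .
\]

\begin{prop}\label{virial}
For every weak solution and all $0<s<t$,
\begin{equation}\label{vir1}
\int_s^t(\cE+S)\le I(t)-I(s)+\frac{2R}\alpha\sum_a\delta_a\bigl(2M_a(s)D_a(s,t)\bigr)^{1/2}.
\end{equation}
If $\Omega$ is star-shaped, then $S\ge0$ and
\begin{equation}\label{vir2}
\int_s^\infty(\cE+S)\le\frac{6R}\alpha\bigl(\cM(s)\cE(s)\bigr)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Take $\psi=x\cdot v$ in \eqref{Green}. The boundary term is at most $2R\int_s^t\int_{\gamma_+}|v|f_a\,d\gamma$ in absolute value. By the Cauchy-Schwarz inequality, \eqref{mass} and \eqref{Ddef}, this is bounded by the $a$-th term of the sum in \eqref{vir1}.

Summed over the species, the interior terms at each time equal
\[
2\sum_aK_a+\eps^2\int_\Omega(x\cdot E)\,\nabla\cdot E .
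\]
For $t>0$ the field lies in $W^{1,p}$ for all finite $p$. It is a gradient, so
\[
(x\cdot E)\,\nabla\cdot E=\nabla\cdot\Bigl((x\cdot E)E-\frac x2|E|^2\Bigr)+\frac12|E|^2 .
\]
By \eqref{Dir}, $E$ is normal to the wall. The interior terms are therefore equal to $2\sum_aK_a+\frac{\eps^2}2\int|E|^2+S$, which is at least $\cE+S$. This proves \eqref{vir1}.

By the Cauchy-Schwarz inequality, $|I|\le R(2\cM\cE)^{1/2}$, and both $\cM$ and $\cE$ are nonincreasing. By Lemma \ref{energy}, the last term of \eqref{vir1} is at most $(2R/\alpha)(2\cM(s)\cE(s))^{1/2}$. Since $\sqrt2\,(2+2/\alpha)\le6/\alpha$, we obtain \eqref{vir2} by letting $t\to\infty$.
\end{proof}

\subsection{Decay estimates}

We use an elementary fact. Let $\cE\ge0$ be nonincreasing and $0<\theta<1$. Then
\begin{equation}\label{ode}
\int_t^\infty\cE\le A\,\cE(t)^\theta\ \text{ for all }t>0\quad\Longrightarrow\quad\cE(t)\le C_\theta(A/t)^{\frac1{1-\theta}} .
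\end{equation}
Indeed, $Y(t)=\int_t^\infty\cE$ satisfies $Y'\le-(Y/A)^{1/\theta}$. Hence $Y(t)\le C_\theta A^{1/(1-\theta)}t^{-\theta/(1-\theta)}$, and $t\,\cE(2t)\le Y(t)$.

\begin{proof}[\textbf{Proof of Theorem \ref{decay}}]
\textbf{Step 1.} By \eqref{interp} with $k=2$ and H\"older's inequality,
\begin{equation}\label{MK}
M_a\le C(F_a|\Omega|)^{2/5}K_a^{3/5},\qquad\cM\le\sum_aM_a\le C(F|\Omega|)^{2/5}\cE^{3/5},
\end{equation}
with an absolute constant. By \eqref{vir2}, the hypothesis of \eqref{ode} holds with $\theta=4/5$ and $A=C(R/\alpha)(F|\Omega|)^{1/5}$. This gives the first bound in \eqref{univ}, and \eqref{MK} then gives the second.

\textbf{Step 2.} The Green function of $\Omega$ satisfies $|\nabla_xG(x,y)|\le C|x-y|^{-2}$ (see \cite{GW}). Write $\rho=\sum_a\rho_a$. By \eqref{interp} and Step 1, $\|\rho(t)\|_{5/3}\le Ct^{-3}$. Splitting the integral for $E$ in the usual way, we get
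\begin{equation}\label{Ebound}
\|E(t)\|_\infty\le C\|\rho(t)\|_\infty^{4/9}\|\rho(t)\|_{5/3}^{5/9}\le Ct^{-5/3}\|\rho(t)\|_\infty^{4/9}.
\end{equation}
Fix $T>0$. For $T/2\le r\le T$ let $H(r)=\sup_{r\le t\le2T}\|E(t)\|_\infty$, which is finite by Lemma \ref{moments}. Let $T/2\le r<r'\le T$ and $t\in[r',2T]$. Lemma \ref{velocity} applies with
\[
w^2=(r'-r)^{-2}+H(r)\max_a|q_a|,
\]
and gives $\|\rho(t)\|_\infty\le Cw^3$. By \eqref{Ebound} and Young's inequality,
\begin{align*}
H(r')&\le CT^{-5/3}\bigl((r'-r)^{-4/3}+H(r)^{2/3}\bigr)\\
&\le\tfrac14H(r)+CT^{-5}+CT^{-5/3}(r'-r)^{-4/3}.
\end{align*}
With $r_j=(1+2^{-j})T/2$, this reads
\[
H(r_j)\le\tfrac14H(r_{j+1})+C\bigl(T^{-5}+2^{4j/3}T^{-3}\bigr).
\]
Since $2^{4/3}<4$ and $H(T/2)<\infty$, iteration yields $H(T)\le C(T^{-3}+T^{-5})$. This is the bound for $E$ in \eqref{point}. A last application of Lemma \ref{velocity}, with $w$ a large multiple of $w(t)$, gives the other two bounds.
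\end{proof}

\subsection{The asymptotic profile}

\begin{proof}[\textbf{Proof of Theorem \ref{profile}}]
\textbf{Step 1.} By Lemma \ref{moments}, $E$ is bounded for $0\le t\le1$. Apply \eqref{Green} to a bounded nondecreasing function of $|v|-t\|qE\|_\infty$ that vanishes for arguments up to the largest initial speed and is positive beyond it. This shows that the velocity support of $f$ stays bounded for $t\le1$. With Theorem \ref{decay}, we obtain $\|\rho(t)\|_\infty\le C(1+t)^{-3}$ for all $t\ge0$. By the estimates for $G$ in \cite{GW}, the field $(1+t)^3E(t)$ is bounded and log-Lipschitz on $\overline\Omega$, uniformly in $t$.

Extend the field to $\R^3$ by $E(t,x)=E(t,\pi(x))$, where $\pi$ is the nearest point projection onto $\overline\Omega$. The extension obeys the same bounds. Its characteristics $Z=(X,V)$, with $\dot X=V$ and $\dot V=qE$, are unique and define a continuous measure-preserving flow on $\R^6$.

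By the maximum principle $q\phi\ge0$, so on the wall $qE$ is a nonnegative multiple of $n_x$. The function $d_+=\operatorname{dist}(\cdot,\overline\Omega)$ is convex, and its gradient outside $\overline\Omega$ is $n_{\pi(x)}$. It follows that $s\mapsto d_+(X(s))$ is convex on each interval where it is positive, and hence everywhere. In particular, a characteristic that enters $\Omega$ transversally at a positive time was outside $\overline\Omega$ at time zero.

Thus the continuous solution $\tilde f(t,z)=f(0,Z(0;t,z))$ vanishes on the incoming boundary. Green's formula for $(f-\tilde f)^2$ shows that $f=\tilde f$ in $\Omega\times\R^3$.

\textbf{Step 2.} Let $t_j\to\infty$ and $x_j\in\Omega$. A change of variables gives
\[
t_j^3\rho(t_j,x_j)=\int_{\R^3}f\Bigl(t_j,x_j,\frac{x_j-y}{t_j}\Bigr)dy .
\]
By \eqref{point}, the integrand is at most $Ce^{-c|y|}$ for large $j$. For fixed $y$, the characteristic through the point that appears in the integrand satisfies
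\[
X_j(s)=y+\frac s{t_j}(x_j-y)+\int_s^{t_j}(\sigma-s)\,qE(\sigma,X_j(\sigma))\,d\sigma .
\]
Since $\sigma\|E(\sigma)\|_\infty$ is integrable, every subsequence has a further subsequence that converges in $C^1_{\rm loc}([0,\infty))$ to a solution of
\[
X(s)=y+\int_s^\infty(\sigma-s)\,qE(\sigma,X(\sigma))\,d\sigma .
\]
This equation has only one solution $X_y$. To see this, apply Osgood's lemma, with the integrable weight $\sigma(1+\sigma)^{-3}$, to the supremum over $[s,\infty)$ of the distance between two solutions. By dominated convergence,
\[
t_j^3\rho(t_j,x_j)\longrightarrow A:=\int_{\R^3}f\bigl(0,X_y(0),\dot X_y(0)\bigr)\,dy .
\]
The limit does not depend on the sequences $t_j$ and $x_j$, so the convergence is uniform in $\Omega$. The statement about $\phi$ follows from the $W^{2,p}$ estimate for the Laplacian.
\end{proof}

\section{Uniform bounds for electrons and ions}

In this section the constants depend only on $\Omega$, $\alpha$ and $\Lambda$. By \eqref{MK}, the hypotheses of either theorem give $M_i+M_e\le C$.

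\subsection{The loss time}

\begin{proof}[\textbf{Proof of Theorem \ref{bohm}}]
(a) We let $s\downarrow0$ in \eqref{vir2}. Since $x\cdot n_x$ has a positive lower bound, we obtain the first estimate. The second follows from the Cauchy-Schwarz inequality and Gauss's law,
\[
M_i-M_e=\eps^2\int_{\partial\Omega}E\cdot n_x\,dS_x .
\]

(b) The masses are nonincreasing, so $M_i(t+s)-M_e(t)\le M_i(\sigma)-M_e(\sigma)$ for $t\le\sigma\le t+s$. Averaging in $\sigma$ and using (a), we get
\begin{equation}\label{tie}
M_i(t+s)\le M_e(t)+C\eps s^{-1/2}.
\end{equation}
Since $\cM\le C$, we may apply \eqref{ode} to \eqref{vir2} with $\theta=1/2$. This gives $\cE(t)\le Ct^{-2}$. By \eqref{MK}, $M_e(t)\le Ct^{-6/5}$, and \eqref{tie} with $s=t$ gives the bound for $M_i$.

(c) The function $d$ is $1$-Lipschitz and vanishes on the wall. Using smooth approximations of it in \eqref{Green}, we find
\[
\Bigl|\frac d{dt}\int_\Omega d(x)\rho_i\,dx\Bigr|\le(2M_iK_i)^{1/2}\le\sqrt2\,\Lambda .
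\]
Let $t_0=1/(6\Lambda^2)$. For $t\le2t_0$ the integral stays above $1/(2\Lambda)$, so $M_i(t)\ge1/(2\Lambda R)$. By \eqref{tie} with $s=t_0$, we have $M_e(t)\ge1/(4\Lambda R)$ for $t\le t_0$, provided $\eps$ is small.

(d) By (c) and \eqref{MK}, the kinetic energy $K_e$ is bounded below on $(0,t_0)$. Hence $\int_0^\infty\cE\ge c_1$ for some $c_1>0$. In \eqref{vir1} we let $t\to\infty$ and $s\downarrow0$. Then $I(t)\to0$. Also $I(s)\to I(0)$, because $f_a$ is continuous in $L^1_{\rm loc}$ and has bounded second moments. The electrons contribute to $I(0)$ and to the boundary term with the factor $\delta$. Therefore
\[
c_1\le C\bigl(K_i(0)^{1/2}+D_i(0,\infty)^{1/2}+\delta\bigr).
\]
If $K_i(0)$ and $\delta$ are small, then $c\le D_i(0,\infty)\le\Lambda$. By (b) all the ions are eventually absorbed, so their mean energy at absorption is $D_i(0,\infty)/M_i(0)$. Since $c\le M_i(0)\le\Lambda$, the proof is complete.
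\end{proof}

\subsection{The sheath}

We may assume that $\eps$ is small, since otherwise Theorem \ref{sheath} holds with a small enough $c$. Then $d$ is $C^2$ in $\Omega_\eps$, with bounded second derivatives, and $|\Omega_\eps|\le C\eps$. We note that
\begin{equation}\label{L1}
[1]\le C,\qquad[\eps^2|E|^2]\le2W,\qquad\int_J\int_{\Omega_\eps}|E|\le C\sqrt W .
\end{equation}
The first lemma says that, if the field is weak, the outgoing ions force the layer to contain electrons.

\begin{lem}\label{many}
Under the hypotheses of Theorem \ref{sheath}, there are $c_1,c_2>0$ such that $\sqrt W+\eps\le c_1$ implies $[\rho_e]\ge c_2$.
\end{lem}

\begin{proof}
By \eqref{mass}, \eqref{loss} and Lemma \ref{energy},
\[
\int_J\int_{\gamma_+}f_i\,d\gamma\ge\frac1\Lambda,\qquad\int_J\int_{\gamma_+}|v|^2f_i\,d\gamma\le\frac{2\Lambda}\alpha .
\]
The velocities with $|v|>L$ contribute at most $CL^{-2}$ to the first integral. Those with $|v|\le L$ and $v\cdot n_x<\eta$ contribute at most $C\eta^2L^2$, since $f_i\le\Lambda$. We fix $L$ large and then $\eta$ small, so that the remaining velocities contribute at least $1/(2\Lambda)$.

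Let $0\le\chi\le1$ be a smooth radial function of $v$, equal to $1$ for $|v|\le L$ and to $0$ for $|v|\ge2L$. Choose $0\le\omega_1\in C_c^\infty(0,1/2)$ with integral $1$, and put $\zeta_1(s)=\int_s^\infty\omega_1$. We apply \eqref{Green} on $J$ with
\[
\psi=\zeta_1(d/\eps)\,(v\cdot n)\,\chi(v).
\]
On $\gamma_+$ we have $\psi-(1-\alpha)\psi^*=(2-\alpha)(v\cdot n)\chi$, so the boundary integral is at least $\eta/(2\Lambda)$. The derivative of $\zeta_1$ produces the term $\eps^{-1}\omega_1(d/\eps)(v\cdot n)^2\chi$ in $\cL_i\psi$.

The other terms are small, because $f_i\le\Lambda$ and $\chi$ has compact support. The values at the ends of $J$ and the term containing $\nabla n$ are $O(\eps)$. The force term is $O(\sqrt W)$ by \eqref{L1}. Since $(v\cdot n)^2\chi\le4L^2$, we conclude that
\[
\frac1\eps\int_J\int_\Omega\omega_1(d/\eps)\rho_i\ge c-C(\sqrt W+\eps).
\]
The function $\omega_1(d/\eps)$ has compact support in $\Omega$. Using it as a test function in $\eps^2\nabla\cdot E=\rho_i-\rho_e$, we get
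\[
\Bigl|\frac1\eps\int_J\int_\Omega\omega_1(d/\eps)(\rho_i-\rho_e)\Bigr|=\Bigl|\int_J\int_\Omega\omega_1'(d/\eps)\,\nabla d\cdot E\Bigr|\le C\sqrt W .
\]
The lemma follows, because $\omega_1\le C\omega$.
\end{proof}

The second lemma says that, if the field is weak, the electrons in the layer can hardly move across it.

\begin{lem}\label{few}
Under the hypotheses of Theorem \ref{sheath},
\[
\Bigl[\int\frac{(v\cdot n)^2}{\jv^2}f_e\,dv\Bigr]\le C\bigl(\delta+\eps[\rho_e]+\sqrt W\,[\rho_e]^{1/3}\bigr).
\]
\end{lem}

\begin{proof}
Let $\zeta(s)=(1-s)_+^2$, so that $\zeta'=-\omega$ and $\zeta\le\omega$ for $s\ge0$. We apply \eqref{Green} on $J$ with the bounded function $\psi=\zeta(d/\eps)(v\cdot n)\jv^{-2}$. It satisfies
\[
\cL_e\psi=\frac\omega\eps\,\frac{(v\cdot n)^2}{\jv^2}+\zeta\,\frac{v\cdot\nabla_x(v\cdot n)}{\jv^2}-\zeta\,E\cdot\nabla_v\frac{v\cdot n}{\jv^2}.
\]
The first term gives the left side of the lemma. The values at the ends of $J$ are at most $C\delta$. By \eqref{mass}, so is the boundary integral. The second term contributes at most $C\eps[\rho_e]$.

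The third term is at most $C\zeta|E|\jv^{-2}$ in absolute value. For every $r>0$,
\[
\int\jv^{-2}f_e\,dv\le4\pi\Lambda r+r^{-2}\rho_e .
\]
Optimizing in $r$, we bound this integral by $C\rho_e^{1/3}$. By H\"older's inequality and \eqref{L1}, the contribution of the third term is at most
\[
C\bigl[\eps|E|\rho_e^{1/3}\bigr]\le C\bigl[\eps^2|E|^2\bigr]^{1/2}[\rho_e]^{1/3}[1]^{1/6}\le C\sqrt W\,[\rho_e]^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sheath}}]
(a) We may assume $\sqrt W+\eps\le c_1$. Then $\nu:=[\rho_e]\ge c_2$ by Lemma \ref{many}. Let $L^2=4(1+\Theta)$ and $\eta=c_3L^{-2}$, with $c_3\le1$ to be chosen. We divide the electrons in the layer into three groups.

\textbf{Case 1.} The electrons with $|v_\parallel|>L$ contribute at most $\Theta\nu/L^2\le\nu/4$ to $\nu$.

\textbf{Case 2.} Those with $|v_\parallel|\le L$ and $|v\cdot n|<\eta$ contribute at most $C\eta L^2=Cc_3$, since $f_e\le\Lambda$. We choose $c_3$ so that this is at most $c_2/4\le\nu/4$.

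\textbf{Case 3.} For the remaining electrons,
\[
\frac{(v\cdot n)^2}{\jv^2}\ge\frac{\eta^2}{1+L^2+\eta^2}\ge cL^{-6}.
\]
They contribute at least $\nu/2$. By Lemma \ref{few} and $\nu\ge c_2$,
\[
\frac\nu2\le CL^6\bigl(\delta+\eps\nu+\sqrt W\,\nu^{1/3}\bigr)\le CL^6\bigl(\delta+\eps+\sqrt W\bigr)\nu .
\]
Dividing by $\nu$, which is finite, we obtain (a).

(b) Let $H=1+\sup_J\|E\|_\infty$. We may assume that $H$ is finite and that $\delta$ is small. Splitting the outgoing flux at $|v|=L$, we see that the ion mass lost in any time interval of length $\delta$ is at most $C(\delta L^4+L^{-2})$. For $L=\delta^{-1/6}$ this is $C\delta^{1/3}$. Hence $J'=(t_1+\delta,t_2)$ satisfies \eqref{loss} with $2\Lambda$ in place of $\Lambda$. We now define $W$, $\Theta$ and $[\,\cdot\,]$ using $J'$.

Clearly $\sqrt W\le C\eps H$. If $\sqrt W+\eps>c_1$, then $H\ge c/\eps$ and (b) holds. Otherwise $[\rho_e]\ge c_2$ by Lemma \ref{many}. For $t\in J'$, Lemma \ref{velocity} with $w=\sqrt H$ gives $f_e\le Ce^{-\kappa|v|/\sqrt H}$. Splitting at $|v|=H^{2/3}$, we get
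\[
\int|v|^2f_e\,dv\le H^{4/3}\rho_e+CH^{5/2}e^{-\kappa H^{1/6}/2}\le H^{4/3}\rho_e+C .
\]
Thus $\Theta\le CH^{4/3}$. Part (a) now gives $(\eps+\delta)H\ge cH^{-4}$, which is (b).

(c) Let $\psi$ be a bounded smooth function of $|x\times v|^2$ that vanishes for $|x\times v|\le\Lambda$ and is positive elsewhere. Since $E$ is radial, $\cL_e\psi=0$, and $\psi^*=\psi$ on the sphere. By \eqref{Green}, $f_e(t)$ remains supported in $\{|x\times v|\le\Lambda\}$. In the layer we then have $|v_\parallel|=|x\times v|/|x|\le2\Lambda/R$. So $\Theta$ is bounded, and (c) follows from (a).
\end{proof}

\end{document}
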